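# A short proof that Weyl modules over $U_q(\mathcal L\mathfrak{sl}(M,N))$ are finite-dimensional and non-zero

Claude

*Autonomous unpublished manuscript*

**Abstract.** H. Zhang proved that the Weyl modules of the quantum loop superalgebra of $\mathfrak{sl}(M,N)$ satisfy $\deg Q<\dim W(\underline P,f,c;Q)<\infty$. His proof rests on a triangular decomposition, a Poincaré–Birkhoff–Witt (PBW) spanning theorem, and the Chari–Pressley theory of Weyl modules. We give a short proof from the defining relations which assumes none of these. The only result quoted is the symmetry of the weights of an integrable $U_q(\mathfrak{sl}_2)$-module. The proof yields the lower bound $2^{\deg Q}$.

## 1. Introduction

Let $q\in\mathbb C^\times$ not be a root of unity, and let $M,N\ge1$. The case $M=N$ is allowed. The Weyl module $W=W(\underline P,f,c;Q)$ over $U=U_q(\mathcal L\mathfrak{sl}(M,N))$ is defined by generators and relations, recalled in §2. We prove the following.

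**Theorem.** *For all parameters $(\underline P,f,c;Q)$ as in §2,*
$$\deg Q<2^{\deg Q}\le \dim W(\underline P,f,c;Q)<\infty .$$

### Previous results

Chari and Pressley introduced Weyl modules for quantum affine algebras [CP3]. The inequalities $\deg Q<\dim W<\infty$ are the main theorem of Zhang [Z, Theorem 4.5], who deduced from them the classification of finite-dimensional simple modules for $M\neq N$. Besides the results of Chari and Pressley, his proof uses two structure theorems.

* The lower bound uses the triangular decomposition of $U$ [Z, Theorem 3.3]. There the relations of degrees 2 and 3 are handled by the lemmas of Hernandez [H], and the relation of degree 4 by the recursive computations of [Z, Appendix A].
* Finiteness uses a PBW spanning theorem [Z, Theorem 3.12]. It is proved by a double induction, with input from [HRZ] and [Y1].

Tsymbaliuk [T] later strengthened the spanning theorem to a basis theorem and a shuffle realization; see also Neguț and Tsymbaliuk [NT]. Simple modules can also be classified through the RTT presentation, as in [LZ], but that classification does not bound the universal modules $W$. For Weyl modules at $q=1$, see [CLS]. I know of no proof of Zhang's theorem other than his own.

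### What is new

The contribution is the proof. Each structure theorem is replaced by a short argument.

* **Finiteness.** It suffices to straighten words containing just *one* generator attached to an end node of the Dynkin diagram (Lemma 4). No root vectors or ordered monomials are needed.
* **The lower bound.** One observation treats the relations of degrees 2, 3 and 4 together (Lemma 5). No commutator with an individual Serre relation is computed. Only two identities of rational functions remain to be checked (Lemma 6).

The bound $2^{\deg Q}$ is a by-product. It is not stated in [Z], although it could also be extracted from the triangular decomposition. We do not reprove the two structure theorems, which have independent interest.

Several ideas are borrowed. Lemmas 1 and 2 are essentially due to Chari and Pressley [CP1, CP2, CP3]. They are quoted in [Z] and proved here. The induction on the rank and the reflection at an end node are Zhang's, and the case analysis in Lemma 4 is close to the last step of his PBW proof. The null expressions of §4 describe the kernel of the map to the Feigin–Odesskii shuffle algebra. That the Serre relations lie in this kernel, and the link with the radical of a Hopf pairing, are known [E, G, N, T]. The residue formula in §5 comes from the same circle of ideas. No theorem about shuffle algebras is used.

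## 2. Definitions

### The algebra

Let $I=\{1,\dots,M+N-1\}$. The node $M$ is *odd* and the other nodes are *even*. Accordingly, put $|i|=\delta_{iM}$. Let $l_i=1$ for $i\le M$ and $l_i=-1$ for $i>M$, and set
$$q_i=q^{l_i},\qquad c_{ii}=l_i+l_{i+1},\qquad c_{i,i+1}=c_{i+1,i}=-l_{i+1},\qquad c_{ij}=0\ \text{ if }|i-j|>1 .$$
For even $i$ we have $q^{c_{ii}}=q_i^2$ and $q^{c_{i,i\pm1}}=q_i^{-1}$. At the odd node, $c_{MM}=0$ and $c_{M,M\pm1}=\pm1$. Write $[2]=q+q^{-1}\ne0$. Brackets of algebra elements are supercommutators.

The superalgebra $U$ ([Y2], [Z, Definition 3.1]) has generators $X^\pm_{i,n}$ of parity $|i|$ and even generators $K_i^{\pm1},h_{i,s}$. Here $i\in I$, $n\in\mathbb Z$ and $s\in\mathbb Z\setminus\{0\}$. Put
$$X_i^\pm(z)=\sum_nX^\pm_{i,n}z^n,\qquad \phi_i^\pm(z)=K_i^{\pm1}\exp\Big(\pm(q_i-q_i^{-1})\sum_{s>0}h_{i,\pm s}z^{\pm s}\Big).$$
The relations are as follows.

**(R1)** The $K_i^{\pm1}$ and $h_{i,s}$ commute with one another, $K_iK_i^{-1}=1$, and
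$$K_iX^\pm_{j,n}K_i^{-1}=q^{\pm c_{ij}}X^\pm_{j,n},\qquad [h_{i,s},X^\pm_{j,n}]=\pm\frac{q^{sc_{ij}}-q^{-sc_{ij}}}{s(q_i-q_i^{-1})}X^\pm_{j,n+s}.$$

**(R2)** $\displaystyle [X^+_{i,n},X^-_j(z)]=\delta_{ij}\,z^{-n}\,\frac{\phi_i^+(z)-\phi_i^-(z)}{q_i-q_i^{-1}}$.

**(R3)** If $c_{ij}=0$, then $[X^\pm_i(z),X^\pm_j(w)]=0$. Otherwise
$$(w-q^{\pm c_{ij}}z)\,X^\pm_i(z)X^\pm_j(w)=(q^{\pm c_{ij}}w-z)\,X^\pm_j(w)X^\pm_i(z).$$

In the last two relations, $a=X_i^\pm(z_1)$ and $b=X_i^\pm(z_2)$. The symbol $\operatorname{Sym}$ adds to an expression the one obtained by exchanging $z_1$ with $z_2$, and hence $a$ with $b$.

**(R4)** If $i$ is even, $|i-j|=1$ and $y=X^\pm_j(w)$, then
$$\operatorname{Sym}\big(aby-[2]ayb+yab\big)=0 .$$

**(R5)** If $M,N>1$, $i=M$, $y=X^\pm_{M-1}(w)$ and $y'=X^\pm_{M+1}(w')$, then
$$\operatorname{Sym}\big(yay'b+y'ayb+ayby'+ay'by-[2]ayy'b\big)=0 .$$

Relations (R4) and (R5) are the nested brackets of [Z] written out. In (R5) we have used $ab=-ba$ and $yy'=y'y$.

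We abbreviate $x_{i,n}=X^-_{i,n}$ and $e_{i,n}=X^+_{i,n}$, and call $i$ the *colour* of these letters. Let $F_i$ be the span of the $x_{i,n}$, and $E_i$ the span of the $e_{i,n}$, for $n\in\mathbb Z$.

Exponentiating (R1) gives, for $\epsilon\in\{+,-\}$,
$$\phi_i^\epsilon(z)X_j^\pm(w)=g_{ij}(z,w)^{\pm1}X_j^\pm(w)\phi_i^\epsilon(z),\qquad g_{ij}(z,w)=\frac{q^{c_{ij}}w-z}{w-q^{c_{ij}}z}. \tag{1}$$
The rational function is expanded at $z=0$ if $\epsilon=+$, and at $z=\infty$ if $\epsilon=-$. Note that $g_{ij}(z,w)g_{ji}(w,z)=1$.

### The Weyl module

The parameters are:

* polynomials $P_i\in1+z\mathbb C[z]$, of degrees $m_i$, for the even nodes $i$;
* a series $f(z)=\sum_{n\in\mathbb Z}f_nz^n$ and a number $c\in\mathbb C^\times$ with $f_0=(c-c^{-1})/(q-q^{-1})$;
* a polynomial $Q\in1+z\mathbb C[z]$, of degree $d$, with $Q(z)f(z)=0$.

Put $\psi_i(z)=q_i^{m_i}P_i(zq_i^{-1})/P_i(zq_i)$. Let $R\subset F_M$ be the span of the coefficients of $Q(z)X_M^-(z)$. The module $W$ is generated by an even vector $v$ subject to the following relations.

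**(W1)** $E_iv=0$ for all $i$. For even $i$, $\phi_i^\pm(z)v=\psi_i(z)v$, expanded in powers of $z^{\pm1}$. At the odd node, $K_Mv=cv$ and $(\phi_M^+(z)-\phi_M^-(z))v=(q-q^{-1})f(z)v$.

**(W2)** $x_{i,0}^{m_i+1}v=0$ for even $i$, and $Rv=0$.

When $(M,N)\ne(1,1)$, Zhang imposes only the coefficient of $z^d$ in $Q(z)X^-_M(z)v=0$. This defines the same module, because applying $h_{j,\pm1}$ for a neighbour $j$ of $M$ produces the other coefficients.

### The free highest weight module

Let $\widetilde U$ be the superalgebra defined by (R1) and (R2) alone. Let $U^0$ be its subalgebra generated by the $K_i^{\pm1}$ and $h_{i,s}$, and let $\mathcal F$ be the free algebra on the $x_{i,n}$.

The free $\mathcal F$-module $\mathcal Fv$ of rank one is a $\widetilde U$-module in the usual way. Relations (W1) prescribe the action of $K_i$, $h_{i,s}$ and $e_{i,n}$ on $v$. Their commutation relations with the $x_{j,n}$ then define their action on longer words. The remaining relations hold, first those within $U^0$ and then those between $U^0$ and the $e_{i,n}$. In each case the difference of the two sides kills $v$ and commutes up to a scalar with every $x_{j,n}$.

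The module $W$ is a quotient of $\mathcal Fv$. We need one classical fact in rank one, which is proved in §5.

**Lemma 1.** *Let $i$ be even and $m=m_i$. In $\mathcal Fv$ we have*
$$\text{(a)}\quad E_i^{m+1}F_i^{m+1}v=0,\qquad\qquad\text{(b)}\quad E_i^{m}x_{i,0}^{m+1}v\ne0 .$$

## 3. Finite-dimensionality

In this section we work in $U$ and $W$. The defining relations are homogeneous in each colour, if $x_{i,n}$ counts $+1$ and $e_{i,n}$ counts $-1$. Hence $W=\bigoplus_{u\in\mathbb Z_{\ge0}^I}W_u$, where $W_u$ is spanned by the words in the $x$'s with $u_i$ letters of colour $i$, applied to $v$. Let $W(k)$ be the sum of the $W_u$ with $\sum_i u_i=k$. We show that each $W(k)$ is finite-dimensional, and that $W(k)=0$ for large $k$.

We use three consequences of (R3)–(R5). First, if $c_{ij}\ne0$, then
$$x_{i,m+1}x_{j,n}-q^{-c_{ij}}x_{i,m}x_{j,n+1}\in x_{j,n}F_i+x_{j,n+1}F_i. \tag{2}$$
Next let $a=x_{i,m}$. Let $y\in F_j$ and $y'\in F_{j'}$, where $j$ is either neighbour of $i$ and $j'$ is the other one. Whenever the nodes involved exist,
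$$a^2y-[2]aya+ya^2=0\qquad(i\text{ even}), \tag{3}$$
$$ay'ay=[2]ayy'a-yay'a-y'aya-ayay'\qquad(i\text{ odd}). \tag{4}$$

**Lemma 2.** *Each $W(k)$ is finite-dimensional.*

*Proof.* For even $i$, Lemma 1(b) and (W2) give a non-trivial linear relation among the vectors $x_{i,n}v\in W$. Applying $h_{i,\pm1}$ shifts this relation, so the sequence $(x_{i,n}v)_{n\in\mathbb Z}$ satisfies a linear recurrence. For $i=M$, the relation $Rv=0$ is such a recurrence. Hence, for some $D\geq0$, the space $W(1)$ is spanned by the $x_{j,n}v$ with $|n|\le D$.

We prove by induction on $k$ that $W(k+1)$ equals
$$Y_k=\sum_{j\in I}\ \sum_{|n|\le D+k}x_{j,n}W(k).$$
Let $k\ge1$. By induction, $W(k)$ is spanned by vectors $x_{j,n}w$ with $|n|<D+k$ and $w\in W(k-1)$. If $c_{ij}=0$, then $x_{i,m\pm1}x_{j,n}w\in Y_k$. If $c_{ij}\neq 0$, then by (2) this vector is congruent modulo $Y_k$ to a multiple of $x_{i,m}x_{j,n\pm1}w$. Thus
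$$x_{i,m\pm1}W(k)\subset x_{i,m}W(k)+Y_k .$$
Since $x_{i,0}W(k)\subset Y_k$, it follows that $x_{i,m}W(k)\subset Y_k$ for every $m$. ∎

**Lemma 3.** *For even $i$, the element $x=x_{i,0}$ acts locally nilpotently on $W$.*

*Proof.* Let $W'$ be the subspace of vectors killed by a power of $x$. It contains $v$. It is stable under $K_i^{\pm1}$ and $x_{i,\pm1}$, because these commute with $x$ up to a scalar, by (R1) and (R3). It is stable under $e_{i,0}$, because $[e_{i,0},x^{k+1}]\in\mathbb C[K_i^{\pm1}]x^k$. It is therefore stable under $h_{i,\pm1}=K_i^{\mp1}[e_{i,0},x_{i,\pm1}]$, and so under all of $F_i$ by (R1).

For $y\in F_j$ with $j\ne i$, we have $x^{k+1}y\in Ux^k$. This follows from $xy=yx$ if $|i-j|>1$, and by iterating (3) if $|i-j|=1$. So $W'$ is stable under every $F_j$, and $W'=W$. ∎

The next lemma replaces the PBW theorem. Take an interval of nodes and renumber them $1,\dots,r$, starting from either end. Each node keeps its parity.

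**Lemma 4.** *Let $A$ be the subalgebra of $U$ generated by $F_1,\dots,F_r$, and let $A'$ be the subalgebra generated by $F_2,\dots,F_r$. Then*
$$A=\sum_{k\ge0}B^kA',\qquad\text{where } B=\sum_{j=1}^rF_jF_{j-1}\cdots F_1 .$$

*Proof.* In the left $A$-module $A/\sum_{i\ge2}AF_i$, let $V_0$ be the span of the class of $1$, and put $V_j=F_jV_{j-1}$ for $1\le j\le r$. We claim that
$$F_iV_j=0\qquad\text{for }2\le i\le r,\quad i\ne j+1. \tag{5}$$
We use induction on $j$. The case $j=0$ holds by definition. If $j\geq1$ and $|i-j|\ge2$, then $F_iV_j=F_jF_iV_{j-1}=0$.

There remain the cases $j=i$ and $j=i+1$. In both, $F_iV_{i-2}=0$ by induction. So (2) shows that $x_{i,m}F_{i-1}V_{i-2}$ does not depend on $m$. In other words,
$$V_i=aV_{i-1}\qquad\text{for every }a=x_{i,m}.$$
Fix such an $a$. We must show that $aV_j=0$.

* *Case $j=i$.* Here $aV_i=a^2F_{i-1}V_{i-2}$. If $i$ is the odd node, then $a^2=0$. If it is an even node, (3) rewrites $a^2y$, for $y\in F_{i-1}$, as a combination of words ending in $a$. These kill $V_{i-2}$.
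* *Case $j=i+1$.* Here $aV_{i+1}=aF_{i+1}aV_{i-1}$. Let $y'\in F_{i+1}$. If $i$ is an even node, then $[2]ay'a=a^2y'+y'a^2$, and both terms kill $V_{i-1}$ by induction. If it is the odd node, (4) rewrites $ay'ay$, for $y\in F_{i-1}$, as a combination of words ending in $a$ or $y'$. These kill $V_{i-2}$ by induction.

This proves (5). Hence $V_1+\dots+V_r$ is stable under $A'$, and so
$$A'F_1\subset B+\sum_{i\ge2}AF_i .$$
Let $H=A'F_1A'$, the part of $A$ of degree one in colour 1. Taking components of that degree gives $H=B+\sum_{i\ge2}HF_i$. Induction on the length of words then gives $H=BA'$. Since $A'H=H$, the part of $A$ of degree $k\ge1$ in colour 1 is $H^k=B^kA'$. ∎

**Proof that $\dim W<\infty$.** For an interval $J\subset I$ containing the odd node, let $W_J$ be the sum of the $W_u$ with $u$ supported in $J$. We show by induction on $|J|$ that only finitely many degrees $u$ occur in $W_J$. For $J=I$, this and Lemma 2 finish the proof.

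Suppose $J=\{M\}$. The elements of $F_M$ anticommute and $\dim F_Mv\le d$. Hence $F_M^{d+1}v=0$.

If $|J|=r>1$, one end of $J$ is an even node. Number the nodes $1,\dots,r$ from that end. Lemma 4 gives $W_J=\sum_kB^kA'v$. By induction, all coordinates of the degrees occurring in $A'v$ are bounded by a constant $C$. Each word spanning $B$ has exactly one letter of colour 1 and at most one letter of any other colour. Therefore every degree $u$ occurring in $W_J$ satisfies
$$u_j\le u_1+C\qquad(2\le j\le r). \tag{6}$$

Fix $u_2,\dots,u_r$. The sum of the $W_u$ over all $u_1$ is a $U_{q_1}(\mathfrak{sl}_2)$-module under $e_{1,0}$, $x_{1,0}$ and $K_1^{\pm1}$. The element $K_1$ acts on $W_u$ by $q_1^{m_1+u_2-2u_1}$. The element $e_{1,0}$ is locally nilpotent because it lowers $u_1$, and $x_{1,0}$ is locally nilpotent by Lemma 3. Such a module is a sum of finite-dimensional modules, so its set of $K_1$-eigenvalues is stable under inversion [J, Chapter 2].

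Thus, if $u$ occurs in $W_J$, so does $(m_1+u_2-u_1,u_2,\dots,u_r)$. Applying (6) to this degree, with $j=2$, gives
$$u_2\le m_1+u_2-u_1+C,\qquad\text{that is,}\qquad u_1\le m_1+C .$$
By (6), all the $u_j$ are bounded. ∎

## 4. The lower bound

In this section we work in $\widetilde U$. Fix a sign $\pm$ and colours $i_1,\dots,i_k$, with $k\ge1$ and repetitions allowed. An *expression* is a formal sum
$$\Theta=\sum_{\sigma\in S_k}p_\sigma(z_1,\dots,z_k)\,\xi_{\sigma(1)}\cdots\xi_{\sigma(k)}$$
in symbols $\xi_1,\dots,\xi_k$, with Laurent polynomial coefficients $p_\sigma$. Consider the formal reordering rule
$$\xi_r\xi_s=\gamma_{rs}\,\xi_s\xi_r,\qquad\gamma_{rs}=(-1)^{|i_r||i_s|}\,g_{i_ri_s}(z_r,z_s)^{\pm1}. \tag{7}$$
Since $\gamma_{rs}\gamma_{sr}=1$, this rule turns $\Theta$ into a well-defined rational function times $\xi_1\cdots\xi_k$. Call $\Theta$ *null* if that rational function is zero. Rule (7) is only a test on expressions and is not asserted to hold in $\widetilde U$.

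Substituting $\xi_r=X^\pm_{i_r}(z_r)$ in an expression gives a formal series with coefficients in $\widetilde U$. Let $T^\pm$ be the span of the coefficients of all series obtained from null expressions of sign $\pm$.

**Lemma 5.** *We have $U^0T^\pm\subset T^\pm U^0$, and $[X^\mp_{i,n},T^\pm]\subset U^0T^\pm$ for all $i$ and $n$.*

*Proof.* Conjugation by $K_i$ multiplies an expression by a scalar. The commutator with $h_{i,s}$ multiplies it by a Laurent polynomial. Both operations preserve nullity, which proves the first inclusion.

Let $\Theta$ be null. If $k=1$, then $\Theta=0$, so assume $k\ge2$. For each $r$, use (7) to move $\xi_r$ to the far left in every term, without reordering the other symbols. This turns $\Theta$ into $\xi_r\Theta_r$. Here $\Theta_r$ is a combination of words in the other $k-1$ symbols, and the denominators of its coefficients are products of factors $z_r-q^{\nu}z_s$ with $s\neq r$ and $\nu\in\mathbb Z$.

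Let $\Theta_r^+$ and $\Theta_r^-$ be the Laurent expansions of $\Theta_r$ at $z_r=0$ and $z_r=\infty$. Rule (7) reduces $\Theta_r$ to zero, using only factors that do not involve $z_r$. Hence *the coefficient of each power of $z_r$ in $\Theta_r^+$ or $\Theta_r^-$ is a null expression in the other $k-1$ symbols.*

Now compute $[X^\mp_{i,n},\Theta]$ by the Leibniz rule. By (R2), each current $\xi_r$ of colour $i$ is replaced in turn by $\eta z_r^{-n}(\phi_i^+(z_r)-\phi_i^-(z_r))$. The constant $\eta$ depends only on $i$ and the sign. Move $\phi_i^\epsilon(z_r)$ to the far left using (1). Passing $\xi_s$ produces a factor which, together with the Leibniz sign $(-1)^{|i||i_s|}$, is exactly the expansion of $\gamma_{sr}$. Therefore
$$[X^\mp_{i,n},\Theta]=\eta\sum_{r:\ i_r=i}z_r^{-n}\big(\phi_i^+(z_r)\Theta_r^+-\phi_i^-(z_r)\Theta_r^-\big).$$
In each product, the two factors are Laurent series in $z_r$ in the same direction. So each coefficient is a finite sum of elements of $U^0T^\pm$. ∎

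**Lemma 6.** *The relations (R3), (R4) and (R5) are given by null expressions.*

*Proof.* For (R3) this is the definition of (7). In (R4) and (R5), let $j$ be the colour of $y$ and put $t=q^{\pm c_{ij}}$, so that $[2]=t+t^{-1}$. Rule (7) reads
$$ya=\gamma_1ay,\qquad yb=\gamma_2by,\qquad\gamma_r=\frac{w-tz_r}{tw-z_r}.$$
Clearing denominators shows that
$$1-[2]\gamma_2+\gamma_1\gamma_2=\kappa\,(tz_2-t^{-1}z_1),\qquad\gamma_2-\gamma_1=\kappa\,(z_1-z_2),$$
where $\kappa=(t^2-1)w/\big((tw-z_1)(tw-z_2)\big)$ is symmetric in $z_1,z_2$.

Moving $y$ to the right in (R4) gives
$$\kappa\big((tz_2-t^{-1}z_1)\,ab+(tz_1-t^{-1}z_2)\,ba\big)\,y .$$
This vanishes by the rule for $a$ and $b$, since $q^{\pm c_{ii}}=t^{-2}$.

In (R5) the rule gives $ab=-ba$ and $yy'=y'y$. Moving $y$ to the right gives $\kappa Zy$, where
$$Z=(tz_2-t^{-1}z_1)\,ay'b+(tz_1-t^{-1}z_2)\,by'a+(z_1-z_2)(y'ab+aby').$$
Since $c_{M,M+1}=-c_{M,M-1}$, the rule for $a$ and $y'$ says that
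$$\rho_a=(w'-t^{-1}z_1)\,ay'-(t^{-1}w'-z_1)\,y'a$$
vanishes. So does $\rho_b$, defined in the same way with $b,z_2$ in place of $a,z_1$. Using only $ab=-ba$, we find
$$Z=\rho_ab+\rho_ba+t\,(a\rho_b+b\rho_a).$$
Hence $Z$ vanishes too. ∎

**Proof that $\dim W\ge2^d$.** The space $T^+$ kills $v$. By Lemma 5, if $T^+$ kills a vector $w$, then it kills $x_{i,n}w$. So $T^+$ kills all of $\mathcal Fv$.

Let $\mathcal B$ be the subalgebra of $\widetilde U$ generated by $U^0$ and the $E_i$. Consider the subspace
$$S=T^-\mathcal Fv\;+\;Rv\;+\sum_{i\text{ even}}\mathcal B\,x_{i,0}^{m_i+1}v\ \subset\ \mathcal Fv .$$
Each summand is stable under $\mathcal B$. For $T^-\mathcal Fv$ this is Lemma 5. The space $Rv$ is stable under $U^0$ by (R1), and it is killed by every $e_{i,n}$ because
$$e_{i,n}\,Q(z)X_M^-(z)v=\delta_{iM}\,z^{-n}Q(z)f(z)v=0 .$$
Since $\widetilde U=\mathcal F\mathcal B$, the space $\mathcal FS$ is a submodule of $\mathcal Fv$.

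Both $T^+$ and $T^-$ act as zero on $L=\mathcal Fv/\mathcal FS$. By Lemma 6, $L$ is a $U$-module. Its generator satisfies (W1) and (W2), so $L$ is a quotient of $W$.

In $\mathcal F$, the space $F_M/R$ has dimension $d$. Let
$$\pi:\mathcal F\longrightarrow\Lambda(F_M/R)$$
be the surjective algebra homomorphism which sends $x_{M,n}$ to its class and every letter of even colour to zero. Identify $\mathcal Fv$ with $\mathcal F$. We check that $\pi$ kills each summand of $S$.

* It kills $T^-$. This is clear for expressions involving an even colour. If all colours equal $M$, then (7) is the anticommutation rule, which holds in the exterior algebra.
* It kills $R$ by definition.
* For even $i$, the space $\mathcal Bx_{i,0}^{m_i+1}v$ lies in $\bigoplus_{k\geq0}F_i^kv$. By Lemma 1(a), its component with $k=0$ vanishes. So $\pi$ kills it.

Thus $\pi$ induces a linear surjection $L\to\Lambda(F_M/R)$, and $\dim W\ge\dim L\ge2^d>d$. ∎

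## 5. Proof of Lemma 1

Drop the index $i$ and write $q$ for $q_i$. If $\beta_1,\dots,\beta_m$ are the roots of $P(qz)$, then
$$\psi(z)=q^{-m}\prod_{j=1}^m\frac{z-q^2\beta_j}{z-\beta_j}.$$
Put $\zeta(z,w)=(w-q^2z)/(w-z)$, so that $g(z,w)^{-1}=\zeta(z,w)/\zeta(w,z)$. For $u=x_{n_1}\cdots x_{n_k}v\in\mathcal Fv$, define
$$\widehat u(z_1,\dots,z_k)=\sum_{\sigma\in S_k}z_{\sigma(1)}^{-n_1}\cdots z_{\sigma(k)}^{-n_k}\prod_{r<s}\zeta(z_{\sigma(r)},z_{\sigma(s)}),$$
and extend linearly. In particular $\widehat v=1$. The function $\widehat u$ is an antisymmetric Laurent polynomial divided by the Vandermonde determinant, so it is a symmetric Laurent polynomial.

For $u\in F^{k+1}v$ and $z_1,\dots,z_k\in\mathbb C^\times$, we claim that
$$(q^{-1}-q)\,\widehat{e_nu}(z_1,\dots,z_k)=\sum_{\alpha\in\mathbb C^\times}\operatorname*{Res}_{z=\alpha}\ \psi(z)\,\widehat u(z,z_1,\dots,z_k)\prod_{r=1}^k\frac{z-z_r}{z-q^2z_r}\ \frac{dz}{z^{n+1}}. \tag{8}$$
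Indeed, by (R2), $(q-q^{-1})e_n$ replaces each letter $x_p$ of $u$ in turn by the coefficient of $z^n$ in $z^{-p}(\phi^+(z)-\phi^-(z))$. By (1), moving $\phi^\pm(z)$ to $v$ produces $\psi(z)$, together with a factor $\zeta(z,z_r)/\zeta(z_r,z)$ for each letter passed. After symmetrization, the sum over the position of the replaced letter is
$$\psi(z)\,\widehat u(z,z_1,\dots,z_k)\Big/\prod_r\zeta(z_r,z).$$
So $(q-q^{-1})\widehat{e_nu}$ is the coefficient of $z^n$ in the expansion of this function at $0$, minus the same coefficient at $\infty$. The residue theorem gives (8).

**(a)** For fixed words in the $e$'s and the $x$'s, each of length $m+1$, the resulting multiple of $v$ is a Laurent polynomial in the $\beta_j$. We may therefore assume that the $\beta_j$ are distinct.

Call $u\in F^kv$ *small* if $\widehat u$ vanishes at every $k$-tuple of distinct $\beta_j$'s. If $(z_1,\dots,z_k)$ is such a tuple, the product in (8) cancels $k$ of the factors of $\psi$. Only simple poles at the remaining $\beta_j$ can contribute. Hence $e_n$ sends small vectors to small vectors. Every vector of $F^{m+1}v$ is vacuously small, and a small multiple of $v$ is zero. This proves (a).

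**(b)** Write $\prod_j(z-\beta_j)=\sum_np_nz^n$ and put $e=\sum_np_ne_{-n}$. Choose $\beta\in\mathbb C^\times$ outside $\bigcup_jq^{2\mathbb Z}\beta_j$. For $u\in F^kv$ with $k\ge1$, set
$$\lambda_k(u)=\widehat u(\beta,q^2\beta,\dots,q^{2k-2}\beta).$$
At this point the product in (8) telescopes to $(z-\beta)/(z-q^{2k}\beta)$. Using $e$ in place of $e_n$ clears the denominator of $\psi$. The only possible pole in $\mathbb C^\times$ is then $z=q^{2k}\beta$, and we obtain
$$\lambda_k(eu)=C_k\,\lambda_{k+1}(u)\qquad(u\in F^{k+1}v)$$
with a constant $C_k\ne0$.

Finally, $\zeta(z,w)$ vanishes exactly when $w=q^2z$. So exactly one term of the sum defining $\lambda_{m+1}(x_0^{m+1}v)$ is non-zero, namely the one in which the exponents of $q$ decrease. Hence $\lambda_1(e^mx_0^{m+1}v)\ne0$, which proves (b). ∎

This completes the proof of the Theorem.

**Remark.** The convention of [Z] also allows $MN=0$, with $Q=1$ and no odd node. The same proof applies. In §3, start the induction from the empty interval and read $u_2=0$ when $r=1$. In §4, omit $R$ and take $\pi$ to be the augmentation $\mathcal F\to\mathbb C$.
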